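\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\res{\mathord{\upharpoonright}}
\newcommand\A{\mathcal{A}}
\newcommand\G{\mathbb{G}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}

\begin{document}

\title{Coloring Analytic Grids
 \footnote{2020 Mathematics Subject Classification: Primary 03E50,
 Secondary 03E05, 03E15, 03E35. Key Words and Phrases: Continuum
 hypothesis, Sierpi\'nski's theorem, $n$-grids, analytic equivalence
 relations, Cohen reals.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given countably many equivalence relations $E_i$ on a set, a coloring
of the set is \emph{acceptable} if each $E_i$-class has only finitely
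many points of color $i$. Many theorems, beginning with Sierpi\'nski's,
say that for certain relations the existence of such a coloring bounds
the size of the continuum. We determine all the analytic relations for
which this happens, and the best bound in each case. The bound is
always below $\aleph_\omega$. For $n$-grids there is a single
obstruction: an analytic $n$-grid either contains a copy of one fixed
closed grid, and then it is colorable exactly when
$2^{\aleph_0}\leq\aleph_{n-2}$, or it is colorable in forcing
extensions with arbitrarily large continuum. We also find three smooth
foliations of the plane whose colorability is not decided by the value
of $2^{\aleph_0}$.
\end{abstract}

\section{Introduction}

Adapting the terminology of \cite{sim} and \cite{sch2}, by a
\emph{hyperspace} we mean a structure $\A=(A;E_i)_{i\in I}$, where
$\emptyset\neq I\subseteq\omega$ and the $E_i$ are equivalence
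relations on $A$. We write $[x]_i$ for the $E_i$-class of $x$. A map
$\chi:A\to I$ is an \emph{acceptable coloring} if, for every $i$, no
$E_i$-class has infinitely many points of color $i$. (To allow
countably many points instead, list each relation infinitely often.)
If $2\leq I=n<\omega$ and classes of different relations always have
finite intersection, then $\A$ is an $n$-\emph{grid}. The basic
examples are the $n$-\emph{cubes}: products of $n$ sets, with the lines
in the $i$-th direction as $E_i$-classes. A hyperspace is
\emph{analytic} if $A$ is an analytic subset of a Polish space $X$ and
each $E_i$ is analytic in $X^2$.

By the theorem of Sierpi\'nski and Kuratowski \cite{kur}, the $n$-cube
$\RR^n$ has an acceptable coloring if and only if
$2^{\aleph_0}\leq\aleph_{n-2}$. Similar results are known for
hyperplanes, clouds and sprays (see \cite{ejm,kom,ai}), while some
closely related grids can be colored in ZFC \cite{dlv1}. One would like
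to know exactly which hyperspaces give a theorem of Sierpi\'nski's
type. For semialgebraic grids the answer is in \cite{sch1}:

\begin{theorem}\label{schmerl} \emph{(Schmerl)}
For a semialgebraic $n$-grid $\A$, if $2^{\aleph_0}\geq\aleph_{n-1}$,
these conditions are equivalent:
\begin{itemize}
\item[$(1)$] $\A$ embeds every finite $n$-cube.
\item[$(2)$] $\A$ embeds the $n$-cube $\RR^n$.
\item[$(3)$] $\A$ has no acceptable coloring.
\end{itemize}
\end{theorem}

De la Vega \cite{dlv2} proved $(3)\Rightarrow(1)$ for all $n$-grids,
and suggested that the converse needs a strong tameness assumption.
Schmerl \cite{sch2} extended both results to hyperspaces with finitely
many relations, again with an exact criterion in terms of cubes in the
semialgebraic case.

Here we treat all analytic hyperspaces. We define \emph{perfect
$d$-cubes} (Definition \ref{cube}), which rule out an acceptable
coloring as soon as $2^{\aleph_0}\geq\aleph_d$. Our main result is that
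after adding any number of Cohen reals to a model of CH there is no
other obstruction (Theorem \ref{main}). So the least $d$ for which
$\A$ has a perfect $d$-cube gives the exact bound that a coloring of
$\A$ imposes on the continuum, and without perfect cubes there is no
bound at all (Corollary \ref{bound}). For $n$-grids all perfect cubes
reduce to one grid $\G_n$, and a coloring that imposes any bound must be
equivalent to $2^{\aleph_0}\leq\aleph_{n-2}$ (Theorem \ref{grids}).
Finally, the use of forcing cannot be avoided, even for three smooth
families of curves in the plane: colorability can then be independent
of $\mathrm{ZFC}+2^{\aleph_0}=\aleph_2$ (Theorem \ref{smooth}).

Several ideas come from earlier work. Lemma \ref{obstruction} is a
version for forcing names of the analysis of twisted grids in
\cite{dlv2} and \cite[\S\S1--2]{sch2}, whose method goes back to Davies
\cite{dav}. Building cubes by duplicating finite configurations is also
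from \cite{dlv2}. There each direction is treated once, in a fixed
order; our problem is to return to every direction infinitely often.
Acceptable colorings of $2$-grids correspond to countable coloring
numbers of bipartite graphs, and analytic graphs of countable coloring
number were characterized in ZFC by Adams and Zapletal \cite[\S6]{az}.
The contrast between Cohen extensions and Martin's Axiom parallels
Shelah's results on large squares in Borel sets \cite{she}.

\section{Perfect cubes}

The goal of this section is to decide which analytic hyperspaces have
acceptable colorings in a Cohen extension of a model of CH.

Let $C=2^\omega$. Points of $C^d$ are written
$\alpha=(\alpha_1,\dots,\alpha_d)$, and $C^0$ has one point. A function
on a subset of $C^d$ \emph{ignores the $j$-th variable} if it has the
same value at any two points that differ only in the $j$-th coordinate.
We write $\alpha\sim_{j,l}\beta$ if $\alpha$ and $\beta$ differ at most
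in the $j$-th coordinate and $\alpha_j\res l=\beta_j\res l$.

\begin{definition}\label{cube}
A {\rm perfect $d$-cube} in an analytic hyperspace $\A$ is a continuous
injection $f:\omega\times C^d\to A$ such that, for some finite
$F\subseteq I$:
\begin{itemize}
\item[$a)$] if $i\in F$, then $[f(m,\alpha)]_i$ does not depend on $m$;
\item[$b)$] if $i\in I\setminus F$ and $m\in\omega$, then $C^d$ is
covered by open sets on each of which the map
$\alpha\mapsto[f(m,\alpha)]_i$ ignores one of the $d$ variables.
\end{itemize}
We let $\delta(\A)$ be the least $d\in\omega$ for which $\A$ has a
perfect $d$-cube, and $\delta(\A)=\infty$ if there is none.
\end{definition}

In a forcing extension, analytic sets and continuous maps are
reinterpreted from their codes. The covers in $b)$ can be taken finite
and clopen, and once they are fixed the definition is
$\mathbf{\Pi}^1_2$. So perfect cubes remain perfect cubes, by
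Shoenfield's absoluteness theorem. Likewise hyperspaces remain
hyperspaces and grids remain grids.

We shall use Mycielski's theorem \cite[19.1]{kec}: given countably many
meager subsets of finite powers of $C$, there is a Cantor set
$P\subseteq C$ such that no tuple of distinct elements of $P$ lies in
any of them. In particular, a nonmeager Borel subset of $C^d$ contains
a product of $d$ Cantor sets.

One direction of the characterization is Kuratowski's argument.

\begin{lemma}\label{easy}
If $\A$ has a perfect $d$-cube and $2^{\aleph_0}\geq\aleph_d$, then
$\A$ has no acceptable coloring.
\end{lemma}

\begin{proof}
Fix $f$, $F$ and finite covers as in Definition \ref{cube}, and suppose
that $\chi$ is acceptable. By $a)$, for each $\alpha$ there is an $m$
such that $i=\chi(f(m,\alpha))\notin F$. If $d=0$ this is already
absurd, since $b)$ then forces $F=I$. Otherwise assign to $\alpha$ such
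$m$ and $i$, a member $U\ni\alpha$ of the corresponding cover, and a
variable $j$ that is ignored on $U$. On a line in the $j$-th direction,
only finitely many points receive a given quadruple $(m,i,U,j)$. Thus
the set $D_j$ of points which receive $j$ is countable on each such
line.

Take $X_j\subseteq C$ of size $\aleph_j$. For $j=d,d-1,\dots,1$ we can
choose $\alpha_j\in X_j$ so that
$X_1\times\dots\times X_{j-1}\times\{(\alpha_j,\dots,\alpha_d)\}$
misses $D_j$. The resulting point lies in no $D_j$, a contradiction.
\end{proof}

For the other direction, fix an analytic hyperspace $\A$ coded in the
ground model $V$. Every Polish space is the image of a closed subset of
$\omega^\omega$ under a continuous bijection \cite[7.9]{kec}, which
stays a bijection in forcing extensions. Pulling $\A$ back, we may
assume that $A\subseteq\omega^\omega$. In this section, a real is an
element of $\omega^\omega$.

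Let $\kappa$ be a cardinal and let $c:\kappa\to2$ be generic over $V$
for the poset of finite partial functions. Let $T\in V$ be the set of
nice names for reals; such a name is given by a maximal antichain
deciding each entry. Its \emph{support}, the union of the domains of the
conditions involved, is countable. The value of $2^{\aleph_0}$ in $V[c]$
is $|T|$. For $Y\in V$ put
$$R(Y)=\{\tau^c:\tau\in Y\cap T\}.$$
Fix a large regular $\theta$. A \emph{model} will be an elementary
submodel $N\in V$ of $H(\theta)^V$, of size less than $\theta$, which
contains $\kappa$ and the code of $\A$. Unless we say otherwise, we
work in $V[c]$.

\begin{remark}\label{facts} Let $N$ be a model.
\begin{itemize}
\item[$i)$] $N[c]\prec H(\theta)^{V[c]}$ and $N[c]\cap V=N$.
\item[$ii)$] If $c'$ differs from $c$ in finitely many places, then
$c'$ is generic, $V[c']=V[c]$, and $R(N)$ is the same whether computed
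from $c$ or from $c'$.
\item[$iii)$] If CH holds in $V$, $\omega_1\subseteq N$ and $a\in N$ is
a countable subset of $\kappa$, then every real of $V[c\res a]$ belongs
to $R(N)$.
\end{itemize}
\end{remark}

The first item is a standard consequence of the countable chain
condition. For the second, the support of a name $\tau\in T\cap N$ is a
subset of $N$. So the finitely many changes that affect $\tau$ form an
element of $N$, and applying them to $\tau$ gives another name in $N$.
For the third, the nice names with support contained in $a$ form a set
of size $\aleph_1$ which belongs to $N$, and hence is a subset of $N$.

\begin{lemma}\label{obstruction}
Suppose that $\A$ has no acceptable coloring in $V[c]$. Then there are
$d\in\omega$ with $\aleph_d\leq|T|$, models $N_1,\dots,N_d$, a finite
$F\subseteq I$ and points $x_m\in A$ for $m\in\omega$, such that:
\begin{itemize}
\item[$a)$] $\omega_1\subseteq N_j$ and $N_j\in N_d$ for $1\leq j<d$;
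\item[$b)$] the set $R(N_1)\cup\dots\cup R(N_d)$ contains no $x_m$, but
it meets $[x_m]_i$ for all $m$ and all $i\in I\setminus F$;
\item[$c)$] $[x_m]_i=[x_0]_i$ for all $m$ and all $i\in F$, and the
$x_m$ are distinct if $F\neq\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider pairs $(Y,\vec N)$, where $Y\in V$ is a subset of $T$ and
$\vec N$ is a finite sequence of models. Let $R_{\vec N}$ be the union
of the sets $R(N)$ for $N$ in $\vec N$, and let
$$A(Y,\vec N)=(A\cap R(Y))\setminus R_{\vec N}.$$
Call the pair \emph{solvable} if $A(Y,\vec N)$ has an acceptable
coloring $\chi$ such that $[x]_{\chi(x)}\cap R_{\vec N}=\emptyset$ for
all $x\in A(Y,\vec N)$; classes are always taken in $A$. By hypothesis
$(T,\emptyset)$ is unsolvable.

Suppose that $(Y,\vec N)$ is unsolvable and $\lambda=|Y|$ is
uncountable. In $V$, cover $Y$ by a continuous increasing chain
$\langle M_\gamma:\gamma<\lambda\rangle$ of models of size less than
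$\lambda$, with $\vec N\in M_0$, and with $\omega_1\subseteq M_0$ if
$\lambda>\aleph_1$. We claim that one of the pairs
$$(T\cap M_0,\vec N),\qquad
(T\cap M_{\gamma+1},\vec N{}^\smallfrown M_\gamma)\quad(\gamma<\lambda)$$
is unsolvable. The corresponding subsets of $A$ are disjoint and cover
$A(Y,\vec N)$. If all the pairs were solvable, let $\chi$ be the union
of their colorings. The least $\gamma$ with $x\in R(M_\gamma)$ is then
also the least $\gamma$ for which $[x]_{\chi(x)}$ meets $R(M_\gamma)$.
Hence the points of color $i$ in an $E_i$-class all come from a single
piece, and $\chi$ solves $(Y,\vec N)$. This proves the claim.

Applying the claim finitely many times, we reach an unsolvable pair
$(Y,\vec N)$ with $Y$ countable. Say $\vec N=(N_1,\dots,N_d)$. These
models were appended at different uncountable values of
$\lambda\leq|T|$, so $\aleph_d\leq|T|$. Only the last can have been
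appended at $\lambda=\aleph_1$, so $a)$ holds.

For $x\in A(Y,\vec N)$ let
$F(x)=\{i\in I:[x]_i\cap R_{\vec N}=\emptyset\}$. If some $F(x)$ is
empty, take $F=\emptyset$ and $x_m=x$ for all $m$. Otherwise, number the
points of $A(Y,\vec N)$ injectively with natural numbers, and do the
same with the pairs $(i,[x]_i)$. If $F(x)$ is finite, give $x$ the color
$i\in F(x)$ for which the number of $(i,[x]_i)$ is largest. If $F(x)$
is infinite, give $x$ a color $i\in F(x)$ for which this number exceeds
the number of $x$.

This coloring cannot be acceptable, so infinitely many points choose
the same pair, say the one with number $e$. Only finitely many of them
have $F(x)$ infinite. For each of the others, all members of
$\{(i,[x]_i):i\in F(x)\}$ have numbers at most $e$. So this set is the
same for infinitely many points. Let these be the $x_m$, and let
$F=F(x_0)$.
\end{proof}

Fix $d$, $F$ and $N_1,\dots,N_d$ as in the lemma. We need a closed set
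of codes for configurations of this kind. Consider the tuples made of
\begin{itemize}
\item points $x_m\in A$, for $m\in\omega$, satisfying condition $c)$ of
the lemma,
\item reals $y_{j,l}$, for $1\leq j\leq d$ and $l\in\omega$, and
\item pairs $w_{m,i}\in\{1,\dots,d\}\times\omega$, for $m\in\omega$ and
$i\in I\setminus F$, such that $x_m\mathrel{E_i}y_{j,l}$ whenever
$w_{m,i}=(j,l)$.
\end{itemize}
They form an analytic set. Adding one real coordinate as a witness, we
get a closed set $Z$ that projects onto it and whose code belongs to
every model. By rearranging coordinates we regard $Z$ as a closed subset
of $\omega^\omega$. From now on $x_m$, $y_{j,l}$ and $w_{m,i}$ denote
the coordinate functions on $Z$.

Say that $z\in Z$ is \emph{$j$-good for} $Y$ if $y_{j,l}(z)\in R(Y)$
for all $l$, and $x_m(z)\notin R(Y)$ for all $m$. Lemma
\ref{obstruction} gives a point $z_0\in Z$ which is $j$-good for $N_j$
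for every $j$. A map $\Phi$ from a subset of $C^d$ to $Z$ is
\emph{coherent} if, for all $j$ and $l$,
$$\alpha\sim_{j,l}\beta\quad\mbox{implies}\quad
y_{j,l}(\Phi(\alpha))=y_{j,l}(\Phi(\beta)).$$
In the next definition and lemma we assume that $d\geq1$.

\begin{definition}\label{approx}
An {\rm approximation of level} $(k_1,\dots,k_d)$ is a coherent map
$\Phi:C^d\to Z$, depending only on
$(\alpha_1\res k_1,\dots,\alpha_d\res k_d)$, such that:
\begin{itemize}
\item[$i)$] for $j<d$, every value of $\Phi$ is $j$-good for $N_j$;
\item[$ii)$] for each $t\in2^{k_d}$ there is a model $M_t$, with
$N_1,\dots,N_{d-1}\in M_t$, such that $\Phi(\alpha)$ is $d$-good for
$M_t$ whenever $t\subseteq\alpha_d$.
\end{itemize}
The models $M_t$ are called {\rm witnesses} for $\Phi$.
\end{definition}

The following lemma says that an approximation can be split in any
direction. In the first $d-1$ directions we make finite changes to $c$,
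and in the last we change the witnesses.

\begin{lemma}\label{split}
Assume that CH holds in $V$. Let $\Phi$ be an approximation of level
$(k_1,\dots,k_d)$, let $1\leq j\leq d$, $k=k_j$ and $r\in\omega$. There
is an approximation $\Phi'$, whose level is obtained by replacing $k_j$
with $k+1$, such that:
\begin{itemize}
\item[$a)$] $\Phi'(\alpha)\res r=\Phi(\alpha)\res r$ for all $\alpha$;
\item[$b)$] $x_m(\Phi'(\alpha))\neq x_m(\Phi'(\beta))$ whenever
$m\leq k$, $\alpha\sim_{j,k}\beta$ and $\alpha_j(k)\neq\beta_j(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix witnesses $M_t$ for $\Phi$. It suffices to find an approximation
$\Psi$ of the same level as $\Phi$, and with the same witnesses if
$j<d$, such that for all $\alpha$
\begin{gather}
\Psi(\alpha)\res r=\Phi(\alpha)\res r\quad\mbox{and}\quad
y_{j,l}(\Psi(\alpha))=y_{j,l}(\Phi(\alpha))\ \mbox{ for }l\leq k,
\label{same}\\
x_m(\Psi(\alpha))\neq x_m(\Phi(\alpha))\ \mbox{ for }m\leq k.
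\label{different}
\end{gather}
Indeed, let $\Phi'(\alpha)$ be $\Phi(\alpha)$ if $\alpha_j(k)=0$, and
$\Psi(\alpha)$ otherwise. Then $a)$ and $b)$ hold, and $\Phi'$ inherits
$i)$ and $ii)$ of Definition \ref{approx}. The only instances of
coherence that compare a value of $\Phi$ with a value of $\Psi$ concern
$\sim_{j,l}$ with $l\leq k$, and these follow from (\ref{same}).

\medskip
\emph{Case 1: $j<d$.} The reals $y_{j,l}(\Phi(\alpha))$ with $l\leq k$
are finite in number and lie in $R(N_j)$. Choose names for them in
$T\cap N_j$, and let $a\in N_j$ be the union of their supports. Let
$\dot\Phi$ be a name for $\Phi$, regarded as a finite tuple of reals.
Take a condition $p\subseteq c$ which forces that $\dot\Phi$ is an
approximation of the given level with witnesses $M_t$, decides the first
$r$ entries of its values, and forces each
$y_{j,l}(\dot\Phi(\alpha))$ with $l\leq k$ to equal the chosen name.

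Call $c':\kappa\to2$ \emph{admissible} if it differs from $c$ in
finitely many places and extends $p\cup c\res a$. By Remark
\ref{facts}\,$ii)$, for every admissible $c'$ the map $\dot\Phi^{c'}$
is an approximation with witnesses $M_t$. It satisfies (\ref{same}),
since the chosen names have the same values under $c$ and $c'$.

Let $q$ be a finite part of an admissible function, and fix $m$ and
$\alpha$. We claim that $x_m(\dot\Phi^{c'}(\alpha))$ takes at least two
values as $c'$ ranges over the admissible extensions of $q$. Suppose
that it always takes the value $x$. Every condition compatible with
$p\cup q\cup c\res a$ is contained in such a $c'$. Therefore $x(n)=e$
if and only if some condition compatible with $p\cup q\cup c\res a$
forces that the $n$-th entry of $x_m(\dot\Phi(\alpha))$ is $e$. It
follows that $x\in V[c\res a]$, and so $x\in R(N_j)$ by Remark
\ref{facts}\,$iii)$. But $\dot\Phi^{c'}(\alpha)$ is $j$-good for $N_j$.
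This contradiction proves the claim.

By the claim, $q$ extends to a finite part of an admissible function
which decides some entry of $x_m(\dot\Phi(\alpha))$ to be different from
that entry of the real $x_m(\Phi(\alpha))$. Do this in turn for each of
the finitely many requirements in (\ref{different}). If $c'$ is an
admissible extension of the final condition, then $\Psi=\dot\Phi^{c'}$
is as required.

\medskip
\emph{Case 2: $j=d$.} Fix $t\in2^k$ and let
$D_t=\{\alpha:t\subseteq\alpha_d\}$. Let $S$ be the set of all
$Y\in\mathcal{P}(T)^V$ for which there is a coherent $\psi:D_t\to Z$,
depending only on $(\alpha_1\res k_1,\dots,\alpha_d\res k_d)$, such that
\begin{itemize}
\item $\psi$ satisfies (\ref{same}) on $D_t$, in place of $\Psi$, and
\item each value of $\psi$ is $d$-good for $Y$, and $j'$-good for
$N_{j'}$ for all $j'<d$.
\end{itemize}
This definition mentions $\Phi$ only through finitely many finite
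sequences $\Phi(\alpha)\res r$ and finitely many reals
$y_{d,l}(\Phi(\alpha))$ with $\alpha\in D_t$. These reals lie in
$R(M_t)$. So all the parameters belong to $M_t[c]$, and $S\in M_t[c]$.
Also $T\cap M_t\in S$, as shown by $\Phi\res D_t$.

We claim that for every countable family $\mathcal{E}\in V$ of finitary
operations on $T$ (constants included), some member of $S$ is closed
under $\mathcal{E}$. If not, then by Remark \ref{facts}\,$i)$ there is
a counterexample $\mathcal{E}$ in $M_t[c]\cap V=M_t$. But then
$T\cap M_t$ is closed under $\mathcal{E}$, which is absurd.

Let $P\in V$ be a finite set consisting of $\kappa$, the code of $\A$,
the models $N_1,\dots,N_{d-1}$, and names in $T$ for the reals
$x_m(\Phi(\alpha))$ with $m\leq k$. In $V$, fix a countable set of
Skolem functions for $H(\theta)$ closed under composition. Let
$\mathcal{E}$ consist of the operations on $T$ obtained from them by
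fixing some arguments in $P$, with values outside $T$ replaced by a
fixed member of $T$. Take $Y\in S$ closed under $\mathcal{E}$, and a
corresponding map $\psi_t$. The Skolem hull $M'_t$ of $Y\cup P$ is a
model with $M'_t\cap T=Y$, so the values of $\psi_t$ are $d$-good for
$M'_t$. For $m\leq k$ and $\alpha\in D_t$, the set $R(M'_t)$ contains
$x_m(\Phi(\alpha))$ but not $x_m(\psi_t(\alpha))$. This gives
(\ref{different}) on $D_t$.

Let $\Psi=\bigcup_t\psi_t$, with witnesses $M'_t$. Coherence between
different sets $D_t$ concerns only $\sim_{d,l}$ with $l<k$, so it
follows from (\ref{same}) and the coherence of $\Phi$.
\end{proof}

We now have what we need for the characterization.

\begin{theorem}\label{main}
Let $V[c]$ be obtained by adding any number of Cohen reals to a model
$V$ of CH. In $V[c]$, for every analytic hyperspace $\A$, these
conditions are equivalent:
\begin{itemize}
\item[$1)$] $\A$ has no acceptable coloring.
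\item[$2)$] $\A$ has a perfect $d$-cube for some $d$ with
$\aleph_d\leq2^{\aleph_0}$.
\end{itemize}
If they hold and $\A$ is coded in $V$, then the cube can be found in
$V$.
\end{theorem}

\begin{proof}
Lemma \ref{easy} gives $2)\Rightarrow1)$. Assume $1)$. The code of $\A$
lies in $V[c\res a]$ for some countable $a\in V$. This model satisfies
CH and $V[c]$ is a Cohen extension of it, so we may assume that $\A$ is
coded in $V$. Take $d$, $F$, $Z$ and $z_0$ as above. If $d=0$, then
$F=I$, and any point of $Z$ gives a perfect $0$-cube. Since $Z$ is
nonempty in $V$ by absoluteness, we are done in this case.

Suppose that $d\geq1$. The constant map $z_0$ is an approximation of
level $(0,\dots,0)$ with witness $N_d$. Starting from it, apply Lemma
\ref{split} $\omega$ times, running through $j=1,\dots,d$ cyclically.
Choose $r$ larger at each step, and so large that the finitely many
inequalities obtained so far can be read from the first $r$ entries of
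the values. The approximations converge uniformly to a continuous
coherent map $\Phi:C^d\to Z$ such that, for all $j$ and $m$,
\begin{equation}\label{local}
x_m(\Phi(\alpha))\neq x_m(\Phi(\beta))\quad\mbox{whenever }
\alpha\neq\beta\mbox{ and }\alpha\sim_{j,m}\beta.
\end{equation}
The existence of such a map is a $\mathbf{\Sigma}^1_2$ statement about
the code of $Z$. So there is one in $V$, where we work for the rest of
the proof.

Put $f(m,\alpha)=x_m(\Phi(\alpha))$. Condition $a)$ of Definition
\ref{cube} holds by the definition of $Z$. For $b)$, fix $m$ and
$i\in I\setminus F$. Every point has a neighborhood on which
$w_{m,i}(\Phi(\alpha))$ has a constant value $(j,l)$ and
$\alpha_j\res l$ is constant. There we have
$[f(m,\alpha)]_i=[y_{j,l}(\Phi(\alpha))]_i$, and this ignores the
$j$-th variable by coherence.

It remains to make $f$ injective. Fix $m,m'\in\omega$ and a nonempty
$J\subseteq\{1,\dots,d\}$. The pairs $(\alpha,\beta)$ which agree
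outside $J$ form a copy of $C^{d+|J|}$. Those with
$f(m,\alpha)=f(m',\beta)$ form a closed subset. It has empty interior,
because by (\ref{local}) a small change of $\alpha_j$ with $j\in J$
changes $f(m,\alpha)$. Apply Mycielski's theorem to all these sets, and
take disjoint Cantor subsets $P_1,\dots,P_d$ of the resulting Cantor
set. Restrict $f$ to $\omega\times P_1\times\dots\times P_d$ and
identify each $P_j$ with $C$. Conditions $a)$ and $b)$ are preserved,
and now $f(m,\alpha)=f(m',\beta)$ implies $\alpha=\beta$. If
$F\neq\emptyset$, it also implies $m=m'$, so $f$ is a perfect $d$-cube.
If $F=\emptyset$, then
$$(m,\alpha)\mapsto
f\bigl(0,(0^m1^\smallfrown\alpha_1,\alpha_2,\dots,\alpha_d)\bigr)$$
is a perfect $d$-cube.
\end{proof}

No assumption on the ground model is needed for the next statement. We
regard every ordinal as smaller than $\infty$.

\begin{corollary}\label{bound} Let $\A$ be an analytic hyperspace.
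\begin{itemize}
\item[$a)$] If $\delta(\A)$ is finite, then
$2^{\aleph_0}<\aleph_{\delta(\A)}$ in every forcing extension in which
$\A$ has an acceptable coloring.
\item[$b)$] If $1\leq\gamma<\delta(\A)$, then $\A$ has an acceptable
coloring in some forcing extension in which
$2^{\aleph_0}\geq\aleph_\gamma$.
\end{itemize}
\end{corollary}

\begin{proof}
Part $a)$ follows from Lemma \ref{easy}. For $b)$, force CH without
adding reals, which does not change $\delta(\A)$. Then add
$\aleph_\gamma$ Cohen reals and apply Theorem \ref{main}, noting that
the continuum becomes exactly $\aleph_\gamma$ if $\gamma$ is finite.
\end{proof}

For instance, there is no analytic hyperspace whose colorability is
equivalent, in all forcing extensions, to $2^{\aleph_0}<\aleph_\omega$,
or to $2^{\aleph_0}\leq\aleph_{\omega+1}$. This is so even though we
allow infinitely many relations.

\section{Embedding $\G_n$ into $n$-grids}

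For grids, Definition \ref{cube} can be replaced by a single example.
Let $\G_n=(\omega\times C^{n-1};G_j)_{j\in n}$ be the $n$-grid given by
\begin{align*}
(m,\alpha)\mathrel{G_0}(m',\beta)&\iff\alpha=\beta,\\
(m,\alpha)\mathrel{G_j}(m',\beta)&\iff m=m'\mbox{ and }
\alpha\sim_{j,m}\beta\qquad(1\leq j<n).
\end{align*}
A \emph{copy} of $\G_n$ in an analytic $n$-grid $\A$ is a continuous
injection $g:\omega\times C^{n-1}\to A$ which, for some permutation
$\pi$ of $n$ and all $i\in n$, sends each $G_{\pi(i)}$-class into an
$E_i$-class. We do not ask that inequivalent points have inequivalent
images; thus a copy is a parbedding in the sense of \cite{sch2}.

\begin{theorem}\label{grids}
For an analytic $n$-grid $\A$, these conditions are equivalent:
\begin{itemize}
\item[$1)$] $\A$ contains a copy of $\G_n$.
\item[$2)$] In every forcing extension, $\A$ has an acceptable coloring
if and only if $2^{\aleph_0}\leq\aleph_{n-2}$.
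\item[$3)$] There is an ordinal $\gamma$ such that
$2^{\aleph_0}\leq\aleph_\gamma$ in every forcing extension in which
$\A$ has an acceptable coloring.
\end{itemize}
\end{theorem}

\begin{proof}
A copy of $\G_n$ is a perfect $(n-1)$-cube, with $F=\{\pi^{-1}(0)\}$.
So $1)\Rightarrow2)$ follows from Lemma \ref{easy} and the fact that
every $n$-grid of size less than $\aleph_{n-1}$ has an acceptable
coloring \cite[Theorem 0.2]{sch2}. The implication $2)\Rightarrow3)$ is
trivial.

Assume $3)$. By Corollary \ref{bound}, $\A$ has a perfect $d$-cube $f$,
with its finite set $F$. Since $\A$ is a grid, $d\geq1$. For each $m$,
partition $C^d$ into clopen sets refining the finitely many covers in
Definition \ref{cube}. This gives maps $\pi_{m,\alpha}:n\to\{0,\dots,d\}$,
locally constant in $\alpha$, such that $\pi_{m,\alpha}(i)=0$ for
$i\in F$, while for $i\notin F$ the class $[f(m,\cdot)]_i$ ignores the
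variable $\pi_{m,\alpha}(i)$ near $\alpha$.

There are finitely many possible maps. So for some $\pi$ the Borel set
$$\{\alpha:\pi_{m,\alpha}=\pi\mbox{ for infinitely many }m\}$$
is nonmeager, and hence contains a product of Cantor sets. Restricting
$f$, we may assume that this product is $C^d$. Let
$m_0(\alpha)<m_1(\alpha)<\cdots$ list the $m$ with
$\pi_{m,\alpha}=\pi$. Each $m_e$ is locally constant, so
$f'(e,\alpha)=f(m_e(\alpha),\alpha)$ is a continuous injection. By
compactness there are $k_0<k_1<\cdots$ such that, for $i\notin F$,
$$\alpha\sim_{\pi(i),k_e}\beta\quad\mbox{implies}\quad
f'(e,\alpha)\mathrel{E_i}f'(e,\beta).$$
Let $s:C\to C$ move the $e$-th digit to position $k_e$, for every $e$,
and put zeros elsewhere. Then
$g(e,\alpha)=f'(e,(s(\alpha_1),\dots,s(\alpha_d)))$ is a continuous
injection on $\G_{d+1}$ that sends $G_{\pi(i)}$-classes into
$E_i$-classes.

All classes of $\G_{d+1}$ are infinite and $\A$ is a grid, so $\pi$ is
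injective. Give fixed values to the variables $\alpha_j$ with $j$
outside the range of $\pi$. If $0$ is in the range, what remains is a
copy of $\G_n$. Otherwise $n$ variables remain and, after reordering
them, $g(0,\cdot):C^n\to A$ sends lines in the $i$-th direction into
$E_i$-classes. It is then enough to find a copy of $\G_n$ in the
$n$-cube $C^n$. One is given by
$$(m,\alpha)\mapsto
\bigl(\varepsilon(\alpha_1\res m,\dots,\alpha_{n-1}\res m),
\alpha_1,\dots,\alpha_{n-1}\bigr),$$
where $\varepsilon:(2^{<\omega})^{n-1}\to C$ is any injection.
\end{proof}

Unlike in Theorem \ref{schmerl}, no cube with infinite sides can play
the role of $\G_n$. Indeed, $\G_n$ itself does not embed $\omega^n$,
since only finitely many $G_1$-classes meet two given distinct
$G_0$-classes. Compare the almost disjoint example at the end of
\cite{dlv2}.

\section{A smooth $3$-grid}

A semialgebraic grid with no copy of $\G_n$ has an acceptable coloring
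in ZFC. We now show that this fails for smooth grids. Given
$u:\RR^2\to\RR$ with positive partial derivatives, let $\mathcal{W}_u$
be the $3$-grid on $\RR^2$ whose classes are the vertical lines, the
horizontal lines and the level curves of $u$.

We start from an incidence relation over the $2$-adic integers
$\ZZ_2$. Let $P=2\ZZ_2\times\ZZ_2$ be the set of \emph{points}, let
$Q=\ZZ_2[[X]]$, with the product topology, be the set of \emph{curves},
and let
$$B=\{((s,t),b)\in P\times Q:b(s)=t\}.$$
Both $P$ and $Q$ are Cantor spaces, and $B$ is compact. By Strassman's
theorem, a nonzero element of $Q$ has finitely many zeros in $2\ZZ_2$.
Hence $B$ contains no product of two infinite sets.

The next lemma combines Baumgartner's method for thinning out almost
disjoint families \cite{bau} with interpolation, as in the work on
Wetzel's problem in \cite{ks} and \cite{sw}.

\begin{lemma}\label{poset}
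There are a ccc poset of size $\aleph_2$ and $\aleph_2$ dense subsets of
it such that, if some filter meets them all, then:
\begin{itemize}
\item[$(*)$] there are distinct $a_\xi\in P$ for $\xi<\omega_1$, and
distinct $b_\beta\in Q$ for $\beta<\omega_2$, such that for each
$\beta$ the set $\{\xi:(a_\xi,b_\beta)\in B\}$ is uncountable.
\end{itemize}
\end{lemma}

\begin{proof}
Fix uncountable sets $S_\beta\subseteq\omega_1$, for $\beta<\omega_2$,
with pairwise countable intersections; such a family exists in ZFC. A
condition consists of finite sets $v\subseteq\omega_1$ and
$w\subseteq\omega_2$, a set
$L\subseteq\{(\xi,\beta)\in v\times w:\xi\in S_\beta\}$, clopen sets
$U_\xi\subseteq P$ for $\xi\in v$ with pairwise disjoint first
projections, and pairwise disjoint clopen sets $W_\beta\subseteq Q$ for
$\beta\in w$. We require that it have a \emph{realization}, that is,
$a_\xi\in U_\xi$ and $b_\beta\in W_\beta$ with $(a_\xi,b_\beta)\in B$
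for all $(\xi,\beta)\in L$. A condition is extended by enlarging $v$,
$w$ and $L$ and shrinking the clopen sets. The poset has size
$\aleph_2$.

By choosing small neighborhoods of a suitable realization, we can
extend any condition so that it mentions a given $\xi$ or $\beta$ and
its clopen sets have diameter less than a given $2^{-k}$. Given
$\beta$, we can also put $(\xi,\beta)$ into $L$ for an arbitrarily
large new $\xi\in S_\beta$, by taking a new point on $b_\beta$. A
filter meeting these dense sets gives $(*)$, because $B$ is compact.

Suppose that we are given $\aleph_1$ conditions. Thinning out, we may
assume that the sets $v$ and the sets $w$ form $\Delta$-systems, with
roots $v^*$ and $w^*$. We may also assume that any two conditions are
isomorphic, by bijections that fix the roots and preserve $L$ and the
clopen sets. Finally we may assume that every $v\setminus v^*$ misses
$S_\beta\cap S_\gamma$ for all distinct $\beta,\gamma\in w^*$.

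Take two of the conditions, $p$ and $p'$. Fix a realization of $p$ and
transfer it to $p'$ by the isomorphism. We perturb the second
realization outside the roots. Each $\xi\in v'\setminus v^*$ is
$L'$-related to at most one $\beta\in w^*$. So we can move $a_\xi$
slightly, along $b_\beta$ if there is such a $\beta$, to give it a new
first coordinate. Next let $\beta\in w'\setminus w^*$, and let
$(s_1,t_1),\dots,(s_e,t_e)$ be the current points $a_\xi$ with
$(\xi,\beta)\in L'$. Add to $b_\beta$ the Lagrange polynomial that
takes the value $t_i-b_\beta(s_i)$ at each $s_i$. The original first
coordinates were distinct, so the coefficients of this polynomial tend
to $0$ with the size of the moves. For small moves, then, the new curve
lies in $Q$ and in $W'_\beta$. Adding a small multiple of
$\prod_i(X-s_i)$, we make it different from all the other curves.

Together the two realizations now satisfy $L\cup L'$, their points have
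distinct first coordinates and their curves are distinct. Small clopen
neighborhoods give a common extension of $p$ and $p'$.
\end{proof}

From now on we identify $P$, by a homeomorphism, with the set of sums
$\sum_{k\geq1}\epsilon_k5^{-k}$ with $\epsilon_k\in\{0,1\}$, and $Q$
with the set of such sums with $\epsilon_k\in\{0,2\}$. Then
$B\subseteq[0,1/2]^2$, and $(a,b)\mapsto a+b$ is injective on $B$. Let
$$K=\{(a+m,b-m):(a,b)\in B,\ m\in\omega\}.$$
This set is closed and meets each line $x+y=\mathrm{const}$ in a
countable set. Either coordinate of a point of $K$ determines $m$, so
$K$ contains no product of two infinite sets.

\begin{lemma}\label{generic}
There is a $C^\infty$ function $u:\RR^2\to\RR$, with both partial
derivatives greater than $1/2$, such that:
\begin{itemize}
\item[$a)$] $u(x,y)=x+y$ on $K$;
\item[$b)$] there are no real numbers $x_{st}$, $y_{rt}$, $z_{rs}$, for
$r,s,t\in4$, such that the $64$ points $(x_{st},y_{rt})$ are distinct,
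lie outside $K$ and satisfy $u(x_{st},y_{rt})=z_{rs}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H$ be the Fr\'echet space of smooth functions on $\RR^2$ which
vanish on $K$ and are bounded together with each of their derivatives.
We show that $u=x+y+h$ satisfies $b)$ for comeager many $h\in H$. It
then suffices to take such an $h$ close to $0$.

The tuples $(x_{st},y_{rt},z_{rs})$ for which the $64$ points are
distinct and outside $K$ form an open subset of $\RR^{48}$. Write it as
a countable union of closed balls $D$, each so small that the $64$
points range over pairwise disjoint compact sets. For such a ball,
define $\Theta_h:D\to\RR^{64}$ by
$\Theta_h=(u(x_{st},y_{rt})-z_{rs})_{r,s,t}$. The set of $h$ with
$0\notin\Theta_h(D)$ is open, by compactness.

To see that it is dense, choose smooth functions $\varphi_{rst}$, with
compact supports disjoint from $K$, each equal to $1$ on its own compact
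set and to $0$ on the other $63$. As $48<64$, the set $\Theta_h(D)$ is
null. So there are arbitrarily small vectors
$(e_{rst})\notin\Theta_h(D)$, and $h'=h-\sum e_{rst}\varphi_{rst}$
satisfies $0\notin\Theta_{h'}(D)$. The Baire category theorem finishes
the proof.
\end{proof}

\begin{theorem}\label{smooth}
For $u$ as in Lemma \ref{generic}, the grid $\mathcal{W}_u$ contains no
copy of $\G_3$, but under $\mathrm{MA}_{\aleph_2}$ it has no acceptable
coloring. If CH holds and $\kappa=\kappa^{\aleph_0}\geq\aleph_2$, then
there are two ccc extensions with $2^{\aleph_0}=\kappa$ such that
$\mathcal{W}_u$ has an acceptable coloring in one and not in the other.
\end{theorem}

\begin{proof}
Suppose that $g$ is a copy of $\G_3$. We claim that each closed set
$\{\alpha:g(m,\alpha)\in K\}$ is nowhere dense. Otherwise it contains a
basic open box on which $\alpha_1\res m$ and $\alpha_2\res m$ are
constant. The map $g(m,\cdot)$ sends the two families of lines of this
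box injectively into classes of two of the three relations. Level curves
of $u$ are countable on $K$, so these classes are vertical and
horizontal lines. Then the image of the box is a product of two infinite
sets contained in $K$, which is impossible.

By the claim there is a basic open box, on which $\alpha_1\res4$ and
$\alpha_2\res4$ are constant, such that $g(m,\alpha)\notin K$ for all
$m<4$ and all $\alpha$ in the box. Choosing four points in each of its
two sides, we get $64$ values of $g$ that contradict Lemma
\ref{generic}\,$b)$. So there is no copy of $\G_3$.

Next assume $(*)$, which follows from $\mathrm{MA}_{\aleph_2}$ by Lemma
\ref{poset}, and suppose that $\mathcal{W}_u$ has an acceptable
coloring. Consider the points $(a_\xi+m,b_\beta-m)$. They lie on
$\aleph_1$ vertical lines, so we can fix $\beta$ for which none of them
has the vertical color. For this $\beta$ they lie on countably many
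horizontal lines, so we can fix $\xi$ with $(a_\xi,b_\beta)\in B$ for
which none has the horizontal color. As $m$ varies, we are left with
infinitely many points of the third color on the level curve
$u=a_\xi+b_\beta$. This is a contradiction.

Finally assume CH. By Theorem \ref{grids} and Corollary \ref{bound},
$\mathcal{W}_u$ has no perfect cube. So by Theorem \ref{main} it has an
acceptable coloring after $\kappa$ Cohen reals are added. If we first
force with the poset of Lemma \ref{poset} and then add $\kappa$ Cohen
reals, then $(*)$ holds and there is no acceptable coloring. In both
extensions $2^{\aleph_0}=\kappa$.
\end{proof}

By de la Vega's theorem \cite{dlv2} and absoluteness, $\mathcal{W}_u$
embeds every finite $3$-cube. So in the Cohen extension the implication
$(1)\Rightarrow(3)$ of Theorem \ref{schmerl} fails for a smooth grid on
the whole plane, however large the continuum is.\\

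We have described the analytic hyperspaces that \emph{can} be colored
when the continuum is large. We do not know a comparable description of
those that can be colored in \emph{every} forcing extension, and Theorem
\ref{smooth} shows that they form a strictly smaller class. Is there,
for each $n\geq3$, one closed $n$-grid whose copies account for all the
analytic $n$-grids that fail to be colorable in some extension?

\end{document}
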